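\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=18cm,textheight=22cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hi}{\mathcal{H}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Res}{\operatorname*{Res}}
\newtheorem{pro}{Proposition}

\begin{document}
\title{On the $r$-th dispersionless Toda hierarchy:\\ B\"acklund classification, Miura maps\\ and completeness of the symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $r$-th dispersionless Toda hierarchies, $r\in\C$, up to B\"acklund transformations of arbitrary order, with any finite number of pseudopotentials and any change of the independent variables. A finite set of consecutive flows has a string of exponents, and we prove that this string, taken up to sign, is a complete invariant. Hence two hierarchies are equivalent exactly when $r-r'$ or $r+r'$ is an integer. In contrast, the $r$-th and $r'$-th dispersionless Toda equations are equivalent only for $r'=r$ and $r'=2-r$. We also find all the equivalences with the $r$-th dispersionless modified KP and Dym equations. Finally, for $r\neq-1,0,1,2,3$ we show that the symmetries found by Ma\~nas, together with one scaling, account for every auto-B\"acklund transformation of the $r$-th dispersionless Toda equation.
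\end{abstract}

\section{Introduction}

Dispersionless integrable hierarchies often come in families, and it is seldom clear which members of a family are really different. The basic examples are the dispersionless KP and Toda hierarchies, for which we refer to Takasaki and Takebe \cite{tt}. B{\l}aszak \cite{blaszak}, see also \cite{bs}, used a Poisson bracket depending on an integer $r$ to obtain the $r$-th dispersionless modified KP ($r$-dmKP) and Dym ($r$-dDym) equations. The corresponding hydrodynamic chains go back to Kupershmidt \cite{ku}. Ma\~nas \cite{manas} derived a larger system, the $r$-th dispersionless Toda ($r$-dToda) hierarchy, from a factorization problem. He gave a Miura map from the $r$-dDym to the $r$-dmKP equation, and symmetries depending on arbitrary functions. The $S$-functions were studied in \cite{manas2}.

Further links have been found since. The closest work to ours is that of Pavlov \cite[\S 8]{pavlov}, who showed that reciprocal transformations change the index of the Kupershmidt chains and can be iterated. Morozov \cite{morozov} constructed coverings and B\"acklund transformations for the $r$-dmKP equation. Bogdanov \cite{bogdanov} studied a Toda hierarchy with a continuous parameter whose first equation is, up to scalings, the $r$-dToda equation. He identified it with the Dunajski--Tod equation for anti-self-dual vacuum metrics with a conformal symmetry, and recorded its link with the Dym family, due to Pavlov. All these works construct transformations. They leave open whether others exist, and so whether $r$ is an essential parameter at all. Obstructions are known for some equations in two independent variables and transformations of low rank \cite{af,hu}, but we know of none for the present equations.

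In this paper we answer that question for all $r\in\C$. Each flow has an exponent in $1-r+\Z$, so a finite set of consecutive flows defines a string $E$ of exponents. The main result, Proposition \ref{main}, says that two such systems are related by a B\"acklund transformation if and only if $E'=E$ or $E'=-E$. Thus all the hierarchies with integer $r$ are forms of the ordinary dispersionless Toda hierarchy, whereas their three-dimensional equations fall into infinitely many classes. We then show that, outside two classical cases, every B\"acklund transformation preserves the two-form of the hierarchy up to a constant. This proves the completeness of the symmetries of \cite{manas} for the $r$-dToda equation.

The sufficiency of $E'=\pm E$ is a short extension of the maps of \cite{manas,pavlov}. The new content lies in the necessity and in the completeness statement. We obtain both by following a short wave of the linearized equations through the transformation. The covector of the wave lies on the characteristic cone, whose geometry is described in \cite{fk1,fk2}. The wave deforms this cone with a double pole, and a residue condition at the pole determines $E$.

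The paper is arranged as follows. In \S 2 we describe the hierarchy by a two-form, and in \S 3 we give the Miura maps. B\"acklund transformations and waves are introduced in \S 4. The classification is proved in \S 5, and \S 6 deals with the symmetries.

\section{The hierarchy and its two-form}

\subsection{Lax equations}

We follow the notation of \cite{manas}, except that $r$ is now any complex number. We put $\beta:=1-r$ and
\[
\{f,g\}=p^r(f_pg_x-f_xg_p).
\]
A term proportional to $p^a$ has \emph{exponent} $a$, and $\log p$ is given exponent $0$. The bracket of terms with exponents $a$ and $b$ has exponent $a+b-\beta$. In a differential form, the terms $p^a\,\d\log p\wedge(\cdots)$ and $p^a(\cdots)$, where the dots involve neither $p$ nor $\d p$, have exponent $a$. We write $a>b$ when $a-b$ is a positive integer. The projections $P_\geqslant$ and $P_<$ keep the exponents $a\geqslant\beta$ and $a<\beta$, respectively.

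The Lax functions are the formal series
\[
L=p+u+u_1p^{-1}+\cdots,\qquad \bar L=\bar u\,p+\bar u_1p^2+\cdots,\quad \bar u\neq0 .
\]
For $a\in\beta+\Z$ we define
\[
B_a:=\begin{cases}P_\geqslant(L^a/a),&a\geqslant\beta,\\ P_<(\bar L^a/a),&a<\beta,\end{cases}
\]
where, for $a=0$, we read $\log L$ and $\log\bar L$ in place of $L^a/a$ and $\bar L^a/a$. The $r$-dToda hierarchy is
\begin{equation}\label{lax}
\partial_aL=\{B_a,L\},\qquad \partial_a\bar L=\{B_a,\bar L\},\qquad \partial_a:=\partial/\partial T_a .
\end{equation}
Here $T_\beta=x$, and the times of \cite{manas} are given by $T_{\beta+j}=(\beta+j)t_j$ and $T_{\beta-j}=(\beta-j)\bar t_j$. For an integer $r\neq1$ one of the flows of \cite{manas} has a constant Hamiltonian and is trivial. The logarithmic flow $T_0$ takes its place.

\subsection{The two-form and the Orlov functions}

Fix a \emph{string} $E=\{\gamma,\gamma+1,\dots,\gamma+n\}$ containing $\beta$, with $n\geqslant2$, and keep only the times $T_a$ with $a\in E$. As in \cite{tt} for $r=1$, we introduce
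\[
\omega:=\sum_{a\in E}\d B_a\wedge\d T_a ,
\]
where $\d$ acts on $p$ and on the times. We also put
\[
V_a:=\partial_a-\{B_a,\cdot\},\qquad R_{ab}:=\partial_bB_a-\partial_aB_b+\{B_a,B_b\},
\]
so that $V_\beta=0$. For any function $G$ a direct contraction gives
\begin{equation}\label{contraction}
\iota_{\{G,\cdot\}}\omega=\sum_{a\in E}(V_aG)\,\d T_a-\d G .
\end{equation}
Taking $G=B_a$ we get $\iota_{V_a}\omega=-\sum_bR_{ab}\,\d T_b$. Since $\omega$ is nondegenerate on the $(p,x)$-plane, $\omega\wedge\omega=0$ is equivalent to the Zakharov--Shabat equations $R_{ab}=0$. When they hold, the $V_a$ span the kernel of $\omega$.

\begin{pro}\label{twoform}
The flows \eqref{lax} commute. For each solution there are functions $m_a$, $\bar m_a$ of the times, unique up to additive constants, such that
\begin{equation}\label{times}
T_a=m_a\quad(a\in E,\ a\geqslant\beta),\qquad T_a=\bar m_a\quad(a\in E,\ a<\beta),
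\end{equation}
and such that the forms
\[
\Theta:=\sum_{a\leqslant\gamma+n}L^{a-1}\d L\wedge\d m_a,\qquad
\bar\Theta:=\sum_{a\geqslant\gamma}\bar L^{a-1}\d\bar L\wedge\d\bar m_a
\]
are both equal to $\omega$. Conversely, \eqref{times} and $\Theta=\bar\Theta$ imply \eqref{lax}.
\end{pro}

\begin{proof}
Write $B_a=\Lambda_a+N_a$, where $\Lambda_a=L^a/a$ for $a\geqslant\beta$ and $\Lambda_a=0$ for $a<\beta$. Then $N_a$ has exponents $<\beta$, so $\{B_a,L\}=\{N_a,L\}=O(1)$ as $p\to\infty$. By \eqref{lax},
\[
R_{ab}=\partial_bN_a-\partial_aN_b+\{N_a,N_b\},
\]
which has exponents $<\beta$. The same argument with $\bar L$ shows that $\{B_a,\bar L\}=O(p)$ as $p\to0$ and that $R_{ab}$ has exponents $\geqslant\beta$. Hence the flows are well defined, $R_{ab}=0$, and the flows commute.

As $V_aL=0$ we have $\d L\wedge\omega=0$. Thus $\omega=\sum_{a\leqslant\gamma+n}L^{a-1}\d L\wedge\alpha_a$, where the $\alpha_a$ are one-forms in the times. They are closed because $\omega$ is. Comparing the exponents $\geqslant\beta$ we find $\alpha_a=\d T_a$ for $a\geqslant\beta$. This gives the $m_a$, and the $\bar m_a$ are found in the same way.

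Conversely, \eqref{times} alone gives $\omega=P_\geqslant\Theta+P_<\bar\Theta$. If $\Theta=\bar\Theta$, both are therefore equal to $\omega$. Then $\omega\wedge\omega$, $\d L\wedge\omega$ and $\d\bar L\wedge\omega$ vanish, so $V_aL=V_a\bar L=0$.
\end{proof}

The Orlov functions of \cite{manas} are $M=L^{-\beta}\sum m_aL^a$ and $\bar M=\bar L^{-\beta}\sum\bar m_a\bar L^a$. We denote by $\Hi(r,E)$ the system $\Theta=\bar\Theta$ with the independent variables \eqref{times}.

Let us expand
\[
\omega=p^{\gamma-1}\d p\wedge\theta(p)+p^\gamma\sigma(p),\qquad
\theta(p)=\sum_{a\in E}\theta_ap^{a-\gamma},\quad \sigma(p)=\sum_{a\in E}\sigma_ap^{a-\gamma},
\]
where $\theta_a$ and $\sigma_a$ are forms in the times. From $\Theta$ and $\bar\Theta$ we read off
\begin{equation}\label{triangular}
\theta_a\equiv\d m_a \mod \{\d m_b\}_{b>a},\qquad
\theta_a\equiv\bar u^a\,\d\bar m_a \mod \{\d\bar m_b\}_{b<a}.
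\end{equation}
Using the first relation for $a\geqslant\beta$ and the second for $a<\beta$, we obtain
\begin{equation}\label{volume}
\bigwedge_{a\in E}\theta_a=\Big(\prod_{\gamma\leqslant a<\beta}\bar u^{a}\Big)\bigwedge_{a\in E}\d T_a .
\end{equation}
So the $\theta_a$ form a coframe. The multiples of $\theta(p)$, $p\in\mathbb P^1$, with $\theta(\infty):=\theta_{\gamma+n}$, form the cone over a rational normal curve. We call it the \emph{cone} of the solution. The equations $\d\omega=0$ and $\omega\wedge\omega=0$ give, for each fixed $p$,
\begin{equation}\label{structure}
\d\theta=Q\sigma,\qquad \d\sigma=0,\qquad \theta\wedge\sigma=0,\qquad Q:=\gamma+p\,\partial_p .
\end{equation}

\subsection{The three-dimensional equations}\label{three}

For $E=\{\beta-1,\beta,\beta+1\}$ and $\beta\neq\pm1$, the Hamiltonians of $t_1$ and $\bar t_1$ are $p^{\beta+1}+(\beta+1)up^\beta$ and $Cp^{\beta-1}$, where $C:=\bar u^{\beta-1}$. The equation $\omega\wedge\omega=0$ reads
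\begin{equation}\label{Z1}
u_{\bar t_1}+C_x=0,\qquad C_{t_1}=(\beta+1)\big(\beta uC_x-(\beta-1)u_xC\big).
\end{equation}
For $E=\{\beta,\beta+1,\beta+2\}$ and $\beta\neq-1,-2$, the Hamiltonian of $t_2$ is $p^{\beta+2}+(\beta+2)(up^{\beta+1}+vp^\beta)$, where $v:=u_1+(\beta+1)u^2/2$. Now we get
\begin{equation}\label{Z2}
u_{t_1}=(\beta+1)(v_x-uu_x),\qquad
(\beta+1)u_{t_2}-(\beta+2)v_{t_1}=\beta(\beta+1)(\beta+2)(u_xv-uv_x).
\end{equation}

The scalar equations of \cite{manas} arise by adjoining one function to these systems. In each case below, one equation of the system is the compatibility condition for the new function. The two fields are recovered from its first derivatives, and the other equation becomes the scalar equation.
\begin{enumerate}
\item For $r\neq0,1,2$ adjoin $X_x=\bar u^{-\beta}$, $X_{t_1}=\beta(\beta+1)u\bar u^{-\beta}$ to \eqref{Z1}. This gives the $r$-dToda equation
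\begin{equation}\label{toda}
\big(X_x^{\frac{r}{1-r}}\big)_x+\frac{1}{(1-r)(2-r)}\Big(\frac{X_{t_1}}{X_x}\Big)_{\bar t_1}=0 .
\end{equation}
For $r=1$ we take $\xi_x=\log C$, $\xi_{t_1}=u$, and get the Boyer--Finley equation $(\mathrm e^{\xi_x})_x+\xi_{t_1\bar t_1}=0$.

\item For $r\neq2,3$ adjoin $\Psi_x=-u$, $\Psi_{t_1}=-(\beta+1)(v-u^2/2)$ to \eqref{Z2}. This gives the potential $r$-dmKP equation
\[
\frac{\Psi_{xt_2}}{3-r}=\frac{\Psi_{t_1t_1}}{(2-r)^2}-\frac{1-r}{2-r}\Psi_{xx}\Psi_{t_1}-\frac{r}{2-r}\Psi_x\Psi_{xt_1}-\frac{1-r}{2}\Psi_x^2\Psi_{xx}.
\]

\item For $r\neq1,2,3$ adjoin $X_{t_1}=\beta(\beta+1)uX_x$, $X_{t_2}=\beta(\beta+2)vX_x$ to \eqref{Z2}, and invert $y=X(x,t_1,t_2)$ as $x=\bar X(y,t_1,t_2)$. Then $\bar X_{t_1}=-\beta(\beta+1)u$ and $\bar X_{t_2}=-\beta(\beta+2)v$, and we obtain the potential $r$-dDym equation
\begin{equation}\label{dym}
\bar X_{yt_2}=\frac{3-r}{2-r}\Big(\frac{\bar X_{t_1t_1}\bar X_y}{2-r}-\frac{\bar X_{yt_1}\bar X_{t_1}}{1-r}\Big).
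\end{equation}
For $r=1$ we take $\xi_{t_1}=u$, $\xi_{t_2}=2v$, and get $\xi_{xt_2}=2\xi_{t_1t_1}+2\xi_{t_1}\xi_{xt_1}$.
\end{enumerate}

\section{Miura maps}

\subsection{Miura maps among the hierarchies}

The equation $\Theta=\bar\Theta$ does not contain $r$, which enters only through the choice \eqref{times} of the independent variables.

\begin{pro}\label{miura}
Let $\beta'=1-r'\in E$. Given any solution of $\Hi(r,E)$, the functions
\[
T'_a:=m_a\quad(a\geqslant\beta'),\qquad T'_a:=\bar m_a\quad(a<\beta'),\qquad a\in E,
\]
are local coordinates, and in these coordinates the same $L$, $\bar L$, $m_a$, $\bar m_a$ solve $\Hi(r',E)$. This point transformation is invertible. There is also an invertible point transformation from $\Hi(r,E)$ to $\Hi(r',-E)$ whenever $1-r'\in-E$.
\end{pro}

\begin{proof}
Formula \eqref{volume} follows from \eqref{triangular} alone, so it also holds with $\beta'$ and $T'_a$. For $\beta'>\beta$ the Jacobian of the $T'_a$ with respect to the $T_a$ is thus $\prod_{\beta\leqslant a<\beta'}\bar u^{-a}$, and similarly for $\beta'<\beta$. It never vanishes. Proposition \ref{twoform} now gives the first claim, and exchanging $r$ and $r'$ gives the inverse map.

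For the last claim we use the intertwining map of \cite{manas} in the form
\[
p'=\frac1{\bar u p},\qquad L'=\frac1{\bar L},\qquad \bar L'=\frac1L,\qquad m'_a=-\bar m_{-a},\qquad \bar m'_a=-m_{-a}.
\]
The series $L'$ and $\bar L'$ have the required form in $p'$, and $\Theta'=\bar\Theta$, $\bar\Theta'=\Theta$. The forms $\theta'_{-a}=-\bar u^{-a}\theta_a$ are a coframe, so \eqref{volume} applies again.
\end{proof}

For $\beta'=\beta+1$ the map replaces $x$ by $X=\bar m_\beta$. This is the step used in \cite{manas,pavlov}. In general only $|\beta'-\beta|$ times change, by formulae that do not depend on $E$. Therefore the map applies to the complete hierarchies.

In particular, for $r\in\Z$ we may take $r'=1$. Denote the times of the ordinary dispersionless Toda hierarchy by $s$, $s_j$, $\bar s_j$. By \cite{tt}, a solution normalized by $m_0=\bar m_0=s$ has a tau function whose logarithm $F$ satisfies
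\[
m_j=js_j,\qquad m_{-j}=\frac{\partial F}{\partial s_j},\qquad
\bar m_{-j}=-j\bar s_j,\qquad \bar m_j=-\frac{\partial F}{\partial\bar s_j},\qquad j\geqslant1 .
\]
Substitution in \eqref{times} expresses the solutions of every $r$-dToda hierarchy with integer $r$ through such an $F$. No nondegeneracy assumption is needed.

\subsection{Miura maps among the equations}\label{links}

We shall use three known links \cite{manas,bogdanov}.
\begin{enumerate}
\item The potential $r$-dmKP and $r$-dDym equations both arise from \eqref{Z2}.
\item For $r\neq0,1,2$ adjoin $\Psi_x=-u$, $\Psi_{\bar t_1}=C$ to \eqref{Z1}. We get
\[
\Psi_{t_1\bar t_1}=(\beta+1)\big((\beta-1)\Psi_{xx}\Psi_{\bar t_1}-\beta\Psi_x\Psi_{x\bar t_1}\big).
\]
This is \eqref{dym} with $r+1$ in place of $r$, for the function $(\beta-1)\Psi$ of the variables $(\bar t_1,x/\beta,t_1)$. So the $r$-dToda equation is linked with the $(r+1)$-dDym equation.
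\item If $X$ solves \eqref{toda}, its inverse function with respect to $x$ solves \eqref{toda} with $2-r$ in place of $r$ and with $t_1$, $\bar t_1$ interchanged \cite[\S 3.4]{manas}.
\end{enumerate}

\section{B\"acklund transformations and waves}

\subsection{B\"acklund transformations}\label{definition}

All objects are local and holomorphic; real-analytic ones are included by complexification. By a \emph{system} we mean an infinitely prolonged differential equation. Its coordinates are the $n+1$ independent variables and the derivatives left free by the equations, and it carries commuting total derivatives. Each function on it depends on finitely many coordinates. Through each point there passes exactly one formal power series solution. By Proposition \ref{twoform}, $\Hi(r,E)$ is a system. Its coordinates are the $m_a$, the $\bar m_a$, and the coefficients of $L$ and $\bar L$ together with their $x$-derivatives.

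In the spirit of the theory of coverings \cite{kv}, we allow two operations.
\begin{enumerate}
\item A \emph{change of variables} is an invertible map between systems that preserves the span of the total derivatives. The new variables, independent ones included, may depend on derivatives of any order.

\item For an \emph{extension}, choose as independent variables any functions $y_0,\dots,y_n$ on the system with independent total differentials. Let $D_i$ be the corresponding total derivatives. Adjoin a finite vector $w$ of unknowns subject to
\begin{equation}\label{extension}
D_iw=W_i,\qquad i=1,\dots,n .
\end{equation}
The $W_i$ depend on the point of the system and on $w,D_0w,\dots,D_0^kw$ for some $k$. The compatibility conditions must hold identically. We also admit the case in which $k=0$ and an equation $D_0w=W_0$ is added.
\end{enumerate}
A \emph{B\"acklund transformation} between two systems is a third system that can be reached from each of them by finitely many such operations, with restriction to open sets where needed. Two extensions of one system can be performed one after the other, in either order. Hence B\"acklund transformations can be composed wherever their domains overlap.

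Potentials, reciprocal transformations and the pseudopotentials of Lax pairs are all covered, and so are the maps of \S\ref{three} and \S 3. The new unknowns in \eqref{extension} carry arbitrary functions of at most one variable. Some bound of this kind is necessary, since otherwise any two equations could be related by simply taking them together.

\subsection{Waves and extensions}

We use the formal oscillatory solutions of geometrical optics \cite{lax}. Fix a formal solution of a system, and let $\F$ be the field of fractions of the formal power series in its independent variables. For a power series $\phi$ with $\zeta:=\d\phi\neq0$ put
\[
\W:=\mathrm e^{\phi/\varepsilon}\,\F((\varepsilon)).
\]
The \emph{order} of a nonzero element is the highest power of $1/\varepsilon$ in it, and the coefficient of that power is its \emph{leading coefficient}. A scalar differential operator whose principal symbol does not vanish at $\zeta$ is bijective on $\W$, as one sees by solving order by order.

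A \emph{wave} with covector $\zeta$ is a first order variation $\delta$ of the parametrized solution, with values in $\W$. That is, $\delta$ assigns an element of $\W$ to each coordinate, acts on functions by the chain rule, commutes with $\d$, and satisfies the linearization of the relations $\d f=\sum_i(D_if)\,\d y_i$. Differentiation along a vector field with coefficients in $\W$ gives a \emph{trivial} wave. These notions are invariant under changes of variables. For any choice of independent variables, subtraction of a trivial wave makes $\delta y_i=0$. The wave is then just a solution in $\W$ of the linearized equations.

In what follows, hyperplanes and points of the cone are taken over the algebraic closure of $\F$.

\begin{pro}\label{lifting}
Given a formal solution of an extended system, there are finitely many hyperplanes with the following property. If $\zeta$ lies on none of them, every wave of the original system with covector $\zeta$ extends uniquely to a wave of the extended system.
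\end{pro}

\begin{proof}
We may assume $\delta y_i=0$. Put
\[
e_i:=D_iw-W_i,\qquad \mathcal L_i:=D_i-\sum_j\frac{\partial W_i}{\partial(D_0^jw)}D_0^j .
\]
Then $\delta e_i=\mathcal L_i\,\delta w-f_i$, where $f_i$ is determined by the given wave.

The ring $\F[D_0,D_1]$ of differential operators is a left and right Ore domain. The matrix $\mathcal L_1$ is monic in $D_1$, so it annihilates no nonzero column over this ring. It is therefore invertible over the skew field of fractions. Clearing denominators, we find matrix operators $A$, $A'$ and nonzero scalar operators $\ell$, $\ell'$ such that
\[
A\mathcal L_1=\ell I,\qquad \mathcal L_1A'=\ell' I .
\]
The principal symbols of $\ell$ and $\ell'$ are binary forms, so they vanish on finitely many hyperplanes. For $\zeta$ outside these, $\mathcal L_1$ is bijective on columns with entries in $\W$. Thus $\delta e_1=0$ has a unique solution $\delta w$.

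The compatibility conditions say that $\mathcal L_1e_i=\mathcal L_ie_1$ holds identically, before \eqref{extension} is imposed. Linearizing at our solution we get $\mathcal L_1\delta e_i=\mathcal L_i\delta e_1=0$. Hence $\delta e_i=0$ for all $i$.
\end{proof}

By uniqueness, for such $\zeta$ a wave whose restriction to the original system is trivial is itself trivial.

\subsection{Waves of the hierarchy}

From now on, a \emph{system with string $E$} is either $\Hi(r,E)$ or one of \eqref{Z1} and \eqref{Z2}, with the string given in \S\ref{three}. The \emph{normal variation} of a wave is the class of $\delta\theta(p)$ modulo $\theta(p)$ and $\theta_p(p)$. It measures the deformation of the cone.

We first construct waves from a generator with a moving pole. Generators of this kind are familiar from dispersionless symmetry constraints \cite{bk}.

\begin{pro}\label{existence}
Take a formal solution of a system with string $E$, and let $q_0\in\C\setminus\{0\}$. There are a power series $q$ with constant term $q_0$ and a wave whose covector $\zeta$ is proportional to $\theta(q)$. The normal variation of this wave has leading coefficient $K(p)\zeta$, where $K$ is a rational function with a double pole at $p=q$.
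\end{pro}

\begin{proof}
Near $p=q_0$ the commuting fields $V_a$ have formal first integrals $Y$, $Z$ that reduce to $p-q_0$ and $x$ on the $(p,x)$-plane through the base point. Let $p=q$ be the zero of $Y$, and put $\phi:=Z|_{p=q}$. Since $\omega$ is proportional to $\d Y\wedge\d Z$, the covector $\zeta=\d\phi$ is a nonzero multiple of $\theta(q)$.

For an arbitrary function $\Phi$ of one variable we set
\[
G:=\frac{g\,p^\beta}{p-q},\qquad g:=\frac{\Phi(\phi)}{q^\beta Y_p(q)} .
\]
The difference $G-\Phi(Z)/Y$ is regular at $p=q$, and $V_a$ annihilates $\Phi(Z)/Y$. So $V_aG$ is regular at $p=q$, and is therefore $p^\beta$ times a Laurent polynomial. This property is linear in $\Phi(\phi)$ and $\Phi'(\phi)$ and holds for every $\Phi$. Hence we may take $\Phi(\phi)=\mathrm e^{\phi/\varepsilon}$. By \eqref{contraction}, the Lie derivative of $\omega$ along $\{G,\cdot\}$ is $\d\Omega$, where
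\[
\Omega:=\sum_{a\in E}(V_aG)\,\d T_a
\]
has no pole at $q$.

For $\Hi(r,E)$ let $\delta$ act as $\{G,\cdot\}$ on $L$, $\sum m_aL^a$, $\bar L$ and $\sum\bar m_a\bar L^a$. Here $G$ is expanded at $\infty$ for the first two series and at $0$ for the other two. These expansions have exponents $<\beta$ and $\geqslant\beta$, respectively, so the form of $L$ and $\bar L$ is preserved. Moreover,
\[
\sum\delta m_a\,L^a=p^rG_p\sum(\partial_xm_a)L^a,\qquad
\sum\delta\bar m_a\,\bar L^a=p^rG_p\sum(\partial_x\bar m_a)\bar L^a .
\]
The first series has exponents $<\beta$ and the second has exponents $\geqslant\beta$, so $\delta T_a=0$. Finally $\delta\Theta=\d\Omega=\delta\bar\Theta$, and thus $\delta$ is a wave.

For \eqref{Z1} and \eqref{Z2} we use the same two expansions. For $a>\beta$ they show that $V_aG$ has only the exponents $\beta,\dots,a-1$, with top coefficient $-g_x$. For $a=\beta-1$ it has only the exponent $\beta-1$. Thus $V_aG=\delta B_a$, with $\delta u=-g_x$ and a suitable $\delta C$ or $\delta v$. The linearized equation $\omega\wedge\d\Omega=0$ is the Lie derivative of $\omega\wedge\omega=0$.

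In all cases write $\zeta=\sum\zeta_a\d T_a$. The leading part of $\Omega$ is $\varepsilon^{-1}G\,\big(\zeta-\zeta_\beta\,p^{\gamma-\beta}\theta(p)\big)$. As $\delta\theta=p^{1-\gamma}\partial_p\Omega$, the function $K$ is a nonzero multiple of $p^{1-\gamma}\partial_p\big(p^\beta/(p-q)\big)$.
\end{proof}

\begin{pro}\label{offcone}
For a system with string $E$, let a wave have a covector $\zeta=\sum\zeta_a\d T_a$ that is not on the cone and has all $\zeta_a\neq0$. Then the wave is trivial.
\end{pro}

\begin{proof}
Normalize $\delta T_a=0$ and put $\Omega:=\sum\delta B_a\,\d T_a$, so that $\delta\omega=\d\Omega$. Suppose that $\Omega\neq0$. Its leading coefficient is $p^\gamma H(p)$, with $H$ a polynomial of degree at most $n$. The terms containing $\d p$ in $\omega\wedge\d\Omega=0$ give $\theta\wedge\zeta\wedge H=0$.

Modulo $\zeta$, the polynomial $\theta(p)$ has degree $n$ and no zeros. Hence $H=\alpha\theta+b(p)\zeta$ with $\alpha\in\F$. Since $\delta B_\beta=0$, the $\d x$ component gives $p^\gamma b=-\alpha p^\beta/\zeta_\beta$. The $\d T_a$ component of $p^\gamma H$ is then
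\[
\alpha\Big(p\,\partial_pB_a-\frac{\zeta_a}{\zeta_\beta}\,p^\beta\Big).
\]
But $\delta B_a$ contains no $p^a$ if $a>\beta$, and no $p^\beta$ if $a<\beta$. Either fact forces $\alpha=0$. So $H=0$, a contradiction. Hence all $\delta B_a$ vanish, which settles \eqref{Z1} and \eqref{Z2}.

For $\Hi(r,E)$ we now have $\delta\omega=0$, so $\d(\delta L)\wedge\omega=0$. If $\delta L\neq0$, take the highest power of $p$ in this equation and then the leading coefficient. This gives $\zeta\wedge\theta_{\gamma+n}=0$, which is excluded. In the same way $\delta\bar L\neq0$ would give $\zeta\wedge\theta_\gamma=0$. Finally, $\delta\Theta=\delta\bar\Theta=0$ gives $\d\,\delta m_a=\d\,\delta\bar m_a=0$, so $\delta m_a=\delta\bar m_a=0$.
\end{proof}

\subsection{The residue condition}

The next statement shows how a wave detects $\gamma$. Its proof uses only \eqref{structure}, so it does not depend on the choice of the independent variables.

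\begin{pro}\label{residue}
Consider a wave of a system with string $E$, whose covector $\zeta$ is proportional to $\theta(q)$, where $q\in\F\setminus\{0\}$. If its normal variation is not zero, then the leading coefficient of that variation is $K(p)\zeta$, where $K$ is rational and
\begin{equation}\label{res}
\Res_{p=q}\ p^{\gamma-1}K(p)\,\d p=0 .
\end{equation}
\end{pro}

\begin{proof}
The linearization of \eqref{structure} is
\begin{equation}\label{linear}
\d\,\delta\theta=Q\,\delta\sigma,\qquad \d\,\delta\sigma=0,\qquad \delta\theta\wedge\sigma+\theta\wedge\delta\sigma=0 .
\end{equation}
Let $\delta\theta$ have order $k$ and leading coefficient $\eta(p)$. We claim that $\delta\sigma$ has order at most $k+1$. Otherwise its leading coefficient $S(p)$ satisfies $QS=0$ and $\theta\wedge S=0$. The first equation makes $S$ a monomial in $p$. The second then says that the two-form multiplying this monomial has zero product with every $\theta_a$. As $n+1\geqslant3$, that form is zero, and the claim follows.

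Now let $S$ be the coefficient of order $k+1$ in $\delta\sigma$. From \eqref{linear} we get
\[
\zeta\wedge\eta=QS,\qquad \zeta\wedge S=0,\qquad \theta\wedge S=0 .
\]
Thus $S=\zeta\wedge H$, with $H$ a polynomial of degree at most $n$, and
\[
\eta\equiv QH \mod\zeta,\qquad \theta\wedge\zeta\wedge H=0 .
\]
Modulo $\zeta$, the polynomial $\theta(p)$ has degree $n$, and its only zero is a simple one at $p=q$. Therefore
\[
H\equiv\alpha_0\,\theta(p)+\alpha_1\frac{\theta(p)-\theta(q)}{p-q}\mod\zeta,\qquad \alpha_0,\alpha_1\in\F .
\]
Writing $\theta(q)=\rho\zeta$, we obtain, for some polynomial $b$,
\[
\eta=Q\Big(\Big(\alpha_0+\frac{\alpha_1}{p-q}\Big)\theta\Big)+K\zeta,\qquad
K:=b(p)-\alpha_1\rho\,Q\Big(\frac1{p-q}\Big).
\]
The first term of $\eta$ lies in the span of $\theta$ and $\theta_p$. The function $K$ satisfies \eqref{res}, because $p^{\gamma-1}Qh=\partial_p(p^\gamma h)$ for every $h$. For generic $p$ the covectors $\theta(p)$, $\theta_p(p)$, $\zeta$ are independent. So if $K\neq0$ we are done.

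If $K=0$, then $\alpha_1=0$ and $\eta=\alpha_0Q\theta$. For any $\chi\in\W$, the rescaling of $p$ gives the solution
\[
\delta\theta=\chi\,Q\theta,\qquad \delta\sigma=\chi\,Q\sigma+\d\chi\wedge\theta
\]
of \eqref{linear}, whose normal variation is zero. We subtract it, with $\chi=\alpha_0\varepsilon^{-k}\mathrm e^{\phi/\varepsilon}$. This lowers the order of $\delta\theta$ and keeps the normal variation. The order of $\delta\theta$ cannot fall below that of the normal variation, so after finitely many steps we reach the case $K\neq0$.
\end{proof}

\section{The B\"acklund classification}

\subsection{The hierarchies}

We can now prove the main result.

\begin{pro}\label{main}
If a system with string $E$ and a system with string $E'$ are related by a B\"acklund transformation, then $E'=E$ or $E'=-E$. Conversely, if $E'=\pm E$, then $\Hi(r,E)$ and $\Hi(r',E')$ are related by an invertible point transformation.
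\end{pro}

\begin{proof}
The converse is Proposition \ref{miura}. Suppose that a B\"acklund transformation $\mathcal B$ is given, and mark the objects of the second system with primes. The two systems have the same number $n+1$ of independent variables.

\emph{The two cones coincide.} Take any point of $\mathcal B$ and the formal solution through it. A rational normal curve meets a hyperplane in finitely many points. So, for all but finitely many $q_0$, the covector of the wave in Proposition \ref{existence} avoids the hyperplanes of Proposition \ref{lifting}, for all the extensions that lead to $\mathcal B$ from either side. It also avoids the coordinate hyperplanes of the second system.

The wave then extends to a nontrivial wave $\delta$ of $\mathcal B$. By the uniqueness in Proposition \ref{lifting}, its restriction to the second system is nontrivial. By Proposition \ref{offcone}, $\theta(q)$ lies on the second cone. As this holds for infinitely many $q$, the quadrics that define the second cone vanish on $\theta(p)$ identically. In particular the cones agree at the chosen point, which was arbitrary.

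Two parametrizations of a rational normal curve differ by a M\"obius map. Hence, locally on $\mathcal B$, we have an identity
\begin{equation}\label{mobius}
\theta'(\mu(p))=\lambda(p)\,\theta(p).
\end{equation}
Here $\mu$ is a M\"obius map and $\lambda$ is a rational function of $p$, and their coefficients are functions on $\mathcal B$.

\emph{Comparison of the residues.} Apply $\delta$ to \eqref{mobius}. The variations of $\mu$ and $\lambda$ contribute only multiples of $\theta_p$ and $\theta$, so that
\[
(\delta\theta')(\mu(p))\equiv\lambda(p)\,\delta\theta(p)\mod\theta,\ \theta_p .
\]
The leading coefficients of the two normal variations are thus related by $K'(\mu(p))=\lambda(p)K(p)$. Define
\[
f:=p^{1-\gamma}\,\mu(p)^{\gamma'-1}\,\mu_p(p)\,\lambda(p).
\]
We exclude the values $q$ with $\mu(q)\in\{0,\infty\}$. Proposition \ref{residue}, applied to both systems, then gives
\[
\Res_{p=q}\ p^{\gamma-1}K\,\d p=0,\qquad \Res_{p=q}\ f\,p^{\gamma-1}K\,\d p=0 .
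\]
Since $K$ has a double pole at $q$, it follows that $f_p(q)=0$. The rational function $f_p/f$ thus has infinitely many zeros, so $f$ does not depend on $p$. With $p'=\mu(p)$ we have proved that
\begin{equation}\label{proportional}
(p')^{\gamma'-1}\theta'(p')\,\d p'=f\,p^{\gamma-1}\theta(p)\,\d p
\end{equation}
on the Riemann sphere over each point of $\mathcal B$.

\emph{Comparison of the exponents.} The differential on the right of \eqref{proportional} has order $\gamma-1$ at $p=0$, order $-\gamma-n-1$ at $p=\infty$, and order zero elsewhere. The same holds on the left, with primes. The nonzero orders must agree, and both pairs have the sum $-n-2$. Hence
\[
\{\gamma-1,\,-\gamma-n-1\}=\{\gamma'-1,\,-\gamma'-n-1\}.
\]
Therefore $\gamma'=\gamma$ or $\gamma'=-\gamma-n$, that is, $E'=\pm E$.
\end{proof}

For the complete hierarchies this gives a dichotomy. If $r-r'\in\Z$ or $r+r'\in\Z$, the $r$-dToda and $r'$-dToda hierarchies are related by the point transformations of Proposition \ref{miura}. Otherwise no system $\Hi(r,E)$ is related to any $\Hi(r',E')$ by a B\"acklund transformation.

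\subsection{The $r$-dToda, $r$-dmKP and $r$-dDym equations}

For three independent variables the string is $\{c-1,c,c+1\}$, and we call $c$ the \emph{index}.

\begin{pro}\label{equations}
Assign the index $c=1-r$ to the $r$-dToda equation, $r\neq0,2$. Assign the index $c=2-r$ to the potential $r$-dmKP and $r$-dDym equations, $r\neq2,3$. Two of these equations are related by a B\"acklund transformation if and only if their indices satisfy $c'=\pm c$.
\end{pro}

\begin{proof}
By \S\ref{three}, each equation is obtained from \eqref{Z1} or \eqref{Z2} by an extension and a change of variables. A B\"acklund transformation between two of the equations is therefore one between the corresponding systems. Proposition \ref{main} gives $c'=\pm c$.

Conversely, for $c\neq0,\pm1$ the links of \S\ref{links} join the $(2-c)$-dmKP, $(2-c)$-dDym, $(1-c)$-dToda, $(1+c)$-dToda, $(2+c)$-dDym and $(2+c)$-dmKP equations, in this order. For $c=\pm1$ the list contains only the $1$-dmKP and $1$-dDym equations, which are joined by the first link. For $c=0$ it contains only the Boyer--Finley equation.
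\end{proof}

Thus the $r$-dToda and $r'$-dToda equations are equivalent only for $r'\in\{r,2-r\}$. The $r$-dmKP and $r'$-dmKP equations are equivalent only for $r'\in\{r,4-r\}$. The Miura map of \cite{ct} makes the potential $0$-dmKP equation an extension of the dispersionless KP equation, so the latter belongs to the class $c=\pm2$. In particular, no B\"acklund transformation relates the dispersionless KP and Boyer--Finley equations.

\section{Completeness of the symmetries}

\subsection{Invariance of the two-form}

When B\"acklund transformations do exist, \eqref{proportional} restricts them strongly.

\begin{pro}\label{rigid}
Consider a B\"acklund transformation between systems with strings $E$ and $E'$. If $n=2$, assume that the index is not $0$ or $\pm2$. Then, after the substitution $p'=\mu(p)$, we have $\omega'=f\omega$, where $f$ is constant on each solution.
\end{pro}

\begin{proof}
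By \eqref{proportional}, $\omega'-f\omega$ contains no $\d p$. By \eqref{structure} and \eqref{mobius}, its product with $\theta$ vanishes. So, for generic $p$,
\[
\omega'-f\omega=f\,p^{\gamma-1}\Delta\wedge\theta ,
\]
where $\Delta$ is a one-form in the times that depends on $p$. Both $\omega$ and $\omega'$ are closed. Applying $\d$ and keeping the terms with $\d p$, we get
\[
\d\log f\wedge\theta=p^{1-\gamma}\,\partial_p\big(p^{\gamma-1}\Delta\wedge\theta\big).
\]
Multiplication by $\theta$ shows that $\Delta\wedge\theta=\nu\,\theta_p\wedge\theta$ for some scalar $\nu$. Hence, for some scalar $\psi$,
\[
\d\log f=\nu\,\theta_{pp}+\Big(\nu_p+\frac{\gamma-1}{p}\,\nu\Big)\theta_p+\psi\,\theta .
\]
The left-hand side does not depend on $p$, and we differentiate with respect to $p$.

If $n\geqslant3$, the covectors $\theta,\theta_p,\theta_{pp},\theta_{ppp}$ are independent, so $\nu=0$. If $n=2$, the coefficients of $\theta_{pp}$, $\theta_p$ and $\theta$ give successively
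\[
2p\,\nu_p=(1-\gamma)\nu,\qquad \psi=\nu_{pp},\qquad \nu_{ppp}=0 .
\]
A nonzero solution requires $\gamma\in\{1,-1,-3\}$, and these are the excluded indices. So $\nu=0$ in both cases, and $\omega'=f\omega$. Finally, $\d\log f$ is proportional to $\theta(p)$ for every $p$, so it vanishes.
\end{proof}

The excluded cases are the classes of the Boyer--Finley and dispersionless KP equations. Propositions \ref{main} and \ref{equations} cover them, but we make no claim about the form of their transformations.

\subsection{Symmetries of the $r$-dToda equation}

\begin{pro}\label{complete}
Let $r\neq-1,0,1,2,3$. Suppose that two solutions $X(x,t_1,\bar t_1)$ and $X'(x',t_1',\bar t_1')$ of \eqref{toda} correspond under a B\"acklund transformation of this equation to itself. Then there are a constant $\kappa\neq0$ and functions $\tau,\bar\tau,\alpha,\bar\alpha$ of one variable such that, for suitable branches of the powers,
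\begin{align*}
t_1'&=\tau(t_1),& x'&=\kappa^{r}\,\dot\tau(t_1)^{\frac{1-r}{2-r}}\,x+\alpha(t_1),\\
\bar t_1'&=\bar\tau(\bar t_1),& X'&=\kappa^{2-r}\,\dot{\bar\tau}(\bar t_1)^{-\frac{1-r}{r}}\,X+\bar\alpha(\bar t_1).
\end{align*}
\end{pro}

\begin{proof}
Proposition \ref{rigid} applies, so $\omega'=f\omega$ with $f$ constant. The orders in \eqref{proportional} are $-r-1$ at $0$ and $r-3$ at $\infty$. They are distinct and nonzero, so $\mu$ fixes both points and $p'=hp$ for some function $h$. Thus $h^a\theta'_a=f\theta_a$ for $a\in E$. In the present case
\[
\theta_{\beta+1}=(\beta+1)\,\d t_1,\qquad
\theta_\beta=\d x+\beta(\beta+1)u\,\d t_1,\qquad
\theta_{\beta-1}=(\beta-1)\bar u^{\beta-1}\d\bar t_1 ,
\]
and $\d X\equiv\bar u^{-\beta}\theta_\beta$ modulo $\d\bar t_1$.

The relation for $a=\beta+1$ gives $t_1'=\tau(t_1)$ and $h^{\beta+1}=f/\dot\tau$. The relation for $a=\beta-1$ gives $\bar t_1'=\bar\tau(\bar t_1)$ and $\bar h^{\beta-1}=f/\dot{\bar\tau}$, where $\bar h:=h\bar u'/\bar u$. So $h$ depends only on $t_1$, and $\bar h$ depends only on $\bar t_1$. The relation for $a=\beta$ gives
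\[
\d x'\equiv f h^{-\beta}\,\d x\mod\d t_1,\qquad
\d X'\equiv f\bar h^{-\beta}\,\d X\mod\d\bar t_1 .
\]
We integrate these two equations and put $f=\kappa^{r(2-r)}$.
\end{proof}

The functions $\alpha,\tau,\bar\alpha,\bar\tau$ give the four families of symmetries of \cite[\S 4.5]{manas}, written there for the inverse function of $X$. The constant $\kappa$ gives a scaling symmetry of \eqref{toda}. These data may depend on the solution and on the pseudopotentials. In every case, however, the new solution lies in the orbit of the old one under those four families and the scaling.

\end{document}
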